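\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Non-symmetric Liouville systems]{Degree counting for Liouville systems with non-symmetric coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemann surface of area one we consider
$$\Delta_g u_i+\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=4\pi\sum_{l=1}^N\gamma_l(\delta_{p_l}-1),\qquad i=1,\dots,n,$$
where $a_{ii}\ge0$, $a_{ij}>0$ for $i\ne j$, and no symmetry is imposed on $A=(a_{ij})$. The energy functional and the Pohozaev identity are then unavailable. We show that the Pohozaev quadric is replaced by a level set of a function $\Lambda$, which measures the speed of a travelling front of a cooperative ODE system. In terms of $\Lambda$ we classify the entire solutions and quantize the local masses. Under the strong interaction assumption of Lin and Zhang we prove a priori estimates off the hypersurfaces $\Lambda(\rho)=8\pi n_r$ and compute the Leray--Schauder degree, on surfaces and on planar domains. This covers all non-critical $\rho$ when no source is positive, and explicit ranges of $\rho$ otherwise. Without strong interaction the conclusion is false: for a positive $4\times4$ matrix, the parameters at which blowup can occur fill an open set.
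\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemann surface of area one and let $I=\{1,\dots,n\}$, $n\ge2$. This paper concerns the Liouville system
\begin{equation}\label{sys0}
\Delta_gu_i^*+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_j^*e^{u_j^*}}{\int_Mh_j^*e^{u_j^*}}-1\Big)=4\pi\sum_{l=1}^N\gamma_l(\delta_{p_l}-1),\qquad i\in I.
\end{equation}
Here the $h_j^*$ are smooth and positive, $\rho_j\ge0$, $\gamma_l>-1$, and the points $p_l$ are distinct. Let $G$ be the Green function of $-\Delta_g$ with mean zero. With $u_i=u_i^*+4\pi\sum_l\gamma_lG(\cdot,p_l)$ the system becomes
\begin{equation}\label{sys}
\Delta_gu_i+\sum_{j\in I}a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad h_j=h_j^*e^{-4\pi\sum_l\gamma_lG(\cdot,p_l)}.
\end{equation}
We normalize each $u_i$ to have mean zero.

The degree counting program asks for which $\rho$ the solutions can blow up, and how the Leray--Schauder degree at the other $\rho$ depends on the topology of $M$. Chen and Lin \cite{CL1,CL2} carried it out for one equation. For systems, entire solutions were studied by Chanillo and Kiessling \cite{CK}. Chipot, Shafrir and Wolansky \cite{CSW} determined their masses, and Lin and Zhang \cite{LZ1} proved their uniqueness. The degree was computed by Lin and Zhang \cite{LZ2} without sources and by Gu and Zhang \cite{GZ} with sources. Later work treats critical parameters \cite{HZ,AFHZ} and the $SU(3)$ Toda system \cite{LLWYZ}.

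These results on masses and degrees assume that $A=(a_{ij})$ is symmetric. Symmetry gives the variational structure and the Pohozaev identity, and the latter defines the critical hypersurfaces. By rescaling $\rho$ one can allow \emph{symmetrizable} matrices, those with $d_ia_{ij}=d_ja_{ji}$ for some $d_i>0$. Every $2\times2$ matrix with positive off-diagonal entries is of this kind, and Gu \cite{Gu} treats non-symmetric $2\times2$ systems. In general, however, the symmetrizable matrices have codimension $(n-1)(n-2)/2$, and models need not lead to them. If $n$ species produce several chemicals at rates $\beta_{\nu j}$ and respond to them with sensitivities $\chi_{i\nu}$, the steady states have $a_{ij}=\sum_\nu\chi_{i\nu}\beta_{\nu j}$, an arbitrary nonnegative matrix. We know of no earlier description of the critical hypersurfaces in this situation. Our purpose is to find them and to count the degree.

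Throughout the paper we assume
$$(H1):\qquad a_{ii}\ge0\ \text{ for all }i,\qquad a_{ij}>0\ \text{ for }i\ne j.$$
The strong interaction assumption of \cite{LZ2,GZ} is that $A^{-1}=(a^{ij})$ exists and
$$(H2):\qquad a^{ii}\le0,\qquad a^{ij}\ge0\ \ (i\ne j),\qquad \textstyle\sum_ja^{ij}\ge0 .$$
The symmetric matrices of those papers satisfy our $(H1)$. We need only the following consequence of $(H1)$ and $(H2)$, proved in Lemma \ref{alg}:
$$(H2'):\qquad \min_{x_i>0}(Ax)_i<\max_{x_i<0}(Ax)_i\quad\text{for every $x\in\R^n$ with entries of both signs.}$$
The matrices satisfying $(H1)$ and $(H2)$ contain an open subset of $\R^{n\times n}$. For example,
$$\begin{pmatrix}0&a&b\\ b&0&a\\ a&b&0\end{pmatrix}$$
satisfies both for all $a,b>0$, and it is symmetrizable only if $a=b$.

For $\sigma\in[0,\infty)^n$ define
\begin{equation}\label{Lam}
\Lambda(\sigma)=\Lambda_A(\sigma)=2\inf_F\ \max_{i\in I}\ \sup_{s\le0}\Big(\frac{F_i''(s)}{F_i'(s)}+\sum_ja_{ij}F_j(s)\Big).
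\end{equation}
The infimum is over all $F\in C^2((-\infty,0];\R^n)$ with $F_i'>0$, $F_i(-\infty)=0$ and $F_i(0)\ge\sigma_i$. We shall see that $\Lambda$ is continuous, nondecreasing and homogeneous of degree one, and that
\begin{equation}\label{minmax}
\min_i(A\sigma)_i\le\Lambda(\sigma)\le\max_i(A\sigma)_i .
\end{equation}
For the matrices of \cite{LZ2,GZ} it equals $\sum a_{ij}\sigma_i\sigma_j/\sum\sigma_i$. In the example above with $a\ne b$, its positive level sets lie on no quadric (Remark \ref{quad}).

For $J\subset I$, let $\sigma_J$ be $\sigma$ with the entries outside $J$ replaced by zero. Our first result extends the classification of \cite{CSW,LZ1}.

\begin{thm}\label{entire}
Assume $(H1)$ and let $\sigma\in(0,\infty)^n$. The problem
$$\Delta U_i+\sum_ja_{ij}e^{U_j}=0\ \text{ in }\R^2,\qquad\frac1{2\pi}\int_{\R^2}e^{U_i}=\sigma_i,\qquad i\in I,$$
has a solution if and only if $\Lambda(\sigma)=4$ and $\Lambda(\sigma_J)<4$ for every $J\subsetneq I$. The solution is radial about a point, and it is unique up to translations and dilations.
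\end{thm}

Let
$$\Sigma=\Big\{8\pi m+8\pi\sum_{l\in L}(1+\gamma_l):\ m\in\mathbb Z_{\ge0},\ L\subset\{1,\dots,N\}\Big\}\setminus\{0\}=\{8\pi n_1<8\pi n_2<\cdots\}$$
and $n_0=0$. The critical hypersurfaces are $\Gamma_r=\{\rho:\Lambda(\rho)=8\pi n_r\}$, $r\ge1$. They are closed, and each ray from the origin meets each of them at most once.

Sources of positive strength require one of the following conditions.
\begin{itemize}
\item[$(S1)$] $\max_i(A\rho)_i<8\pi(1+\gamma_l)$ for every $l$ with $\gamma_l>0$.
\item[$(S2)$] The numbers $m_*=\min_i(A\rho)_i$ and $\omega=\sum_i\big((A\rho)_i-m_*\big)$ satisfy $\omega\le4\pi$ and $[m_*,m_*+\omega]\cap\Sigma=\emptyset$.
\end{itemize}
Condition $(S1)$ is automatic if no $\gamma_l$ is positive, and in particular if there are no sources.

\begin{thm}\label{apriori}
Assume $(H1)$ and one of the following:
\begin{itemize}
\item[(i)] all $\gamma_l\le0$ and $\Lambda(\rho)<8\pi n_1$;
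\item[(ii)] $(H2')$ holds, $\Lambda(\rho)\notin\Sigma$, and $(S1)$ or $(S2)$ holds.
\end{itemize}
Then all solutions of \eqref{sys} with parameter near $\rho$ satisfy $|u_i|\le C$ on $M$. The bound is uniform when the $\log h_i^*$ stay bounded in $C^1$.
\end{thm}

Write \eqref{sys} as $u=T_\rho u$ by inverting $\Delta_g$. The map $T_\rho$ is compact on the $n$-tuples of $H^1$ functions with mean zero. By Theorem \ref{apriori}, the degree $d_\rho$ of $\mathrm{Id}-T_\rho$ on a large ball is defined. Define $b_j$ by
\begin{equation}\label{gen}
(1-x)^{\chi(M)-N}\prod_{l=1}^N(1-x^{1+\gamma_l})=\sum_{j\ge0}b_jx^{n_j}.
\end{equation}

\begin{thm}\label{degree}
Under the hypotheses of Theorem \ref{apriori}, if $8\pi n_r\le\Lambda(\rho)<8\pi n_{r+1}$, then
$$d_\rho=b_0+b_1+\dots+b_r .$$
\end{thm}

We write $\one=(1,\dots,1)$.

\begin{cor}\label{cor}
Assume $(H1)$ and $(H2')$.

(a) If $\chi(M)\le0$ and there are no sources, then \eqref{sys} has a solution whenever $\Lambda(\rho)$ is not a positive multiple of $8\pi$.

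(b) Let $M$ be a torus and let the $\gamma_l$ be positive integers with odd sum. Suppose that $A\rho=4\pi(\sum_l\gamma_l)\one$ for some $\rho\in(0,\infty)^n$. Then $d_\rho=\frac12\prod_l(1+\gamma_l)$, and the system $\Delta_gu_i^*+\sum_ja_{ij}h_j^*e^{u_j^*}=4\pi\sum_l\gamma_l\delta_{p_l}$ has a solution.
\end{cor}

On a smooth bounded domain $\Omega\subset\R^2$ containing the $p_l$, the corresponding problem is
\begin{equation}\label{dir}
\Delta u_i^*+\sum_ja_{ij}\rho_j\frac{h_j^*e^{u_j^*}}{\int_\Omega h_j^*e^{u_j^*}}=4\pi\sum_l\gamma_l\delta_{p_l}\ \text{ in }\Omega,\qquad u_i^*=0\ \text{ on }\partial\Omega,
\end{equation}
with $h_j^*$ smooth and positive on $\bar\Omega$.

\begin{thm}\label{domain}
Theorems \ref{apriori} and \ref{degree} hold for \eqref{dir}, with the Dirichlet Green function and with $\chi(\Omega)$ in place of $\chi(M)$. In particular, under $(H1)$ alone and without sources, \eqref{dir} is solvable if $\Lambda(\rho)<8\pi$. On a disk with $h_j^*=1$ this condition is also necessary.
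\end{thm}

An assumption such as $(H2')$ cannot be avoided in Theorem \ref{apriori}(ii).

\begin{thm}\label{counter}
Suppose there are no sources and
$$A=\begin{pmatrix}6&6&4&4\\6&6&6&4\\4&6&6&6\\5&4&6&6\end{pmatrix}.$$
There is a nonempty open set $\mathcal U\subset(0,\infty)^4$ with the following property. For every $M$ and every $\rho\in\mathcal U$ there are $\rho^k\to\rho$, and weights $h_i^k$ converging in $C^\infty$ to positive functions, for which \eqref{sys} has an unbounded sequence of solutions.
\end{thm}

We do not know whether $(S1)$ and $(S2)$ can be dropped from Theorem \ref{apriori}. For the symmetric matrices of \cite{GZ} they can. The obstacle is that bubbles at a positive source need not be radial, and there we obtain inequalities for the mass instead of an identity.

The proofs replace integral identities by maximum principles. The masses of a radial solution in disks solve a cooperative ODE system, and \eqref{Lam} is a min-max formula for the speed of its fronts. Such mass variables are familiar in chemotaxis \cite{JL}, and such formulas in the theory of monotone parabolic systems \cite{VVV}. We compare fronts by the sliding method \cite{BN}. To reach the ODE we show that a blowup sequence is almost radial at every scale. This uses moving planes in integral form \cite{CLO}; their use in blowup analysis goes back to \cite{BLS,Li}. The radial symmetry of entire solutions goes back to \cite{CK,CSW}, and we claim no novelty for it. Comparing the heights of different bubbles is an idea of \cite{LZ2,GZ}. There the comparison ends with the Pohozaev identity. Here we read the two fronts backwards from infinity and slide one onto the other.

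Section two studies radial solutions and $\Lambda$. Section three contains the local blowup analysis. The theorems are proved in section four.

\section{Radial solutions and the function $\Lambda$}

Inequalities between vectors are componentwise, and $|\sigma|=\sum_i|\sigma_i|$.

\subsection{Fronts}
For $c\in\R^n$ consider
\begin{equation}\label{ode}
W_i''=W_i'\,\big(c_i-(AW)_i\big),\qquad i\in I.
\end{equation}
A \emph{front with speed $c$} is a bounded, nondecreasing solution $W\not\equiv0$ on $\R$ with $W(-\infty)=0$. Its \emph{mass} is $\sigma=W(+\infty)$. A scalar speed $c$ means $c\one$.

Each $W_i'$ is either identically zero, or positive, log-concave and integrable. Therefore
\begin{equation}\label{rates}
0<c_i<(A\sigma)_i\qquad\text{whenever }\sigma_i>0 .
\end{equation}
So $W$ converges exponentially at both ends. By \eqref{ode}, if $\sigma_i>0$ then $W_i'$ is asymptotic to a positive multiple of $e^{c_is}$ at $-\infty$, and of $e^{(c_i-(A\sigma)_i)s}$ at $+\infty$.

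For $b\in[0,\infty)^n$ let $U^b$ be the radial solution of $\Delta U_i+\sum_ja_{ij}b_je^{U_j}=0$ with $U(0)=0$. It is radially nonincreasing and hence global. The function
$$W_i^b(s)=\frac1{2\pi}\int_{|x|<e^s}b_ie^{U_i^b}$$
solves \eqref{ode} with $c=2$, and $W^{e^{2\tau}b}(s)=W^b(s+\tau)$.

We record the elementary properties of $\Lambda$. It is finite and nondecreasing. It is nonnegative because an admissible $F_i'$ cannot be decreasing. The substitution $F\mapsto tF(t\,\cdot)$ shows that it is homogeneous. Taking $t>1$ close to $1$, the same substitution gives upper semicontinuity. If $\sigma^k\to\sigma$, then eventually $\sigma^k\ge(1-\eps)\sigma$, which gives lower semicontinuity. Finally, multiplying the $F_i$ by constants in $(0,1]$ does not increase the expression in \eqref{Lam}. We may thus require $F(0)\le\sigma+\one$, and so $\Lambda_A(\sigma)$ is jointly continuous in $(A,\sigma)$.

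\begin{lem}\label{subsuper}
Let $c>0$ be a number.

(a) Let $W_i(s)=\lambda_i\int_{-\infty}^se^{v_i}$ on $(-\infty,s_0]$, where $\lambda_i\ge0$, $v_i\in C^1$ and $e^{v_i}$ is integrable. If $v_i'\le c-(AW)_i$ for all $i$, then $\Lambda(W(s_0))\le2c$.

(b) Let $W\not\equiv0$ be $C^2$, bounded and nondecreasing on $\R$, with $W(-\infty)=0$. If $W_i''\ge W_i'(c-(AW)_i)$ for all $i$, then $\Lambda(W(+\infty))\ge2c$.

In particular, the mass of a front with speed $c$ satisfies $\Lambda(\sigma)=2c$, and \eqref{minmax} holds.
\end{lem}

\noindent{\bf Proof:} For (a), use a translate of $F_i=(\lambda_i+\eps)\int_{-\infty}^se^{v_i}$ in \eqref{Lam} and let $\eps\to0$.

Suppose (b) fails. Add $\eps\one$ to a suitable admissible function. For every small $\eps>0$ we obtain $F$ with
$$F(-\infty)=\eps\one,\qquad F(0)>W(+\infty),\qquad F_i''/F_i'+(AF)_i<c .$$
For very negative $\tau$ we have $W(\cdot+\tau)<F$ on $(-\infty,0]$. As $\tau$ increases, a first contact would occur in some component $i$ at an interior point. There $W_i'=F_i'>0$, $W_i''\le F_i''$ and $AW\le AF$, which contradicts the two differential inequalities. So no contact occurs and $W(+\infty)\le\eps\one$. This is false for small $\eps$.

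For a front, apply (b), and apply (a) with $v_i=cs-\int_{-\infty}^s(AW)_i$. For \eqref{minmax}, take $W=\sigma\ell$ with $\ell(s)=(1+e^{-cs})^{-1}$, and note that $\ell''/\ell'+(AW)_i=c+((A\sigma)_i-2c)\ell$. $\Box$

\begin{lem}\label{slide}
If two fronts $W,\bar W$ have the same speed $c\in\R^n$ and masses $\sigma\le\bar\sigma$, then they are translates of each other.
\end{lem}

\noindent{\bf Proof:} Since $A\sigma\le A\bar\sigma$, the asymptotics after \eqref{rates} give $W\le\bar W(\cdot+\tau)$ for large $\tau$. There is a least such $\tau$, and we translate so that it is $0$.

If $\sigma_i>0$, the ratio $q_i=\bar W_i'/W_i'$ is nonincreasing, because $(\log q_i)'=-(A(\bar W-W))_i\le0$. If some $q_i\equiv1$, then $\bar W_i=W_i$ and $(A(\bar W-W))_i\equiv0$. By $(H1)$ this gives $\bar W=W$.

Otherwise, for each $i$ with $\sigma_i>0$, consider
$$0\le\bar W_i(s)-W_i(s)=\int_{-\infty}^s(q_i-1)W_i' .$$
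The monotonicity of $q_i$ forces three things: $q_i(-\infty)>1$; $\bar W_i>W_i$ on $\R$; and either $\bar\sigma_i>\sigma_i$ or $q_i(+\infty)<1$. As $\log\bar W_i'$ is Lipschitz, these preserve $W_i\le\bar W_i(\cdot+\tau)$ for small $\tau<0$, respectively near $-\infty$, on compact sets, and near $+\infty$. This contradicts the minimality of $\tau$. $\Box$

\begin{lem}\label{exist}
The vectors $W^b(0)$, $b\in[0,\infty)^n$, are exactly the $\sigma\ge0$ with $\Lambda(\sigma)<4$. If $\Lambda(\sigma)=4$, there is a front with speed $2$ and mass $\sigma_J$ for some $J\subset I$.
\end{lem}

\noindent{\bf Proof:} We have $W^b(1)\ge(1+\eps)W^b(0)$ for some $\eps>0$. So Lemma \ref{subsuper}(a) gives $\Lambda(W^b(0))<4$.

Suppose $|b^k|\to\infty$ and $W^{b^k}(0)\to\sigma'$. Along a subsequence $b^k/|b^k|\to b$. Translates of $W^{b^k}$ then converge locally to $W^b$, which is a front of mass at most $\sigma'$. Let $J=\{i:b_i>0\}$. For $i\in J$, \eqref{rates} and log-concavity show that the derivatives of the $i$th components of these translates decay exponentially at $+\infty$, uniformly in $k$. Hence the mass of $W^b$ is $\sigma'_J$, and in particular $\Lambda(\sigma')\ge4$.

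Now let $\Lambda(\sigma)<4$. Write $W_i^b(0)=b_iQ_i(b)$ with $Q_i$ positive and continuous. By the last paragraph, the solutions of $b_i=\theta\sigma_i/Q_i(b)$, $0\le\theta\le1$, form a bounded set. Schaefer's fixed point theorem gives a solution for $\theta=1$.

If $\Lambda(\sigma)=4$, solve $W^{b^k}(0)=(1-1/k)\sigma$. Then $|b^k|\to\infty$ by the first paragraph, and the second paragraph supplies the front. $\Box$

\subsection{Consequences of strong interaction}

\begin{lem}\label{alg}
$(H1)$ and $(H2)$ imply $(H2')$. Moreover $(H2')$ implies
\begin{equation}\label{P}
\min_{i\in I}(Ax)_i=\min_{x_i>0}(Ax)_i\qquad\text{for all }x\ge0,\ x\ne0 .
\end{equation}
\end{lem}

\noindent{\bf Proof:} Suppose $x$ violates $(H2')$. Then for some $c\in\R$ the vector $z=Ax-c\one$ satisfies $x_iz_i\ge0$ for all $i$. Replacing $x$ by $-x$ if necessary, we take $c\ge0$. Write $z=z^+-z^-$ and $y=A^{-1}z^-$. By $(H2)$,
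$$x_i+y_i=(A^{-1}z^+)_i+c\sum_ja^{ij}\ge0\qquad\text{whenever }z_i\le0 .$$
If $z^-=0$, this gives $x\ge0$, a contradiction. So $y\ne0$. We have $y_i\ge-x_i\ge0$ where $z_i<0$, and $y_i\ge0$ elsewhere by $(H2)$.

Choose $j$ with $x_j>0$. Then $(Ay)_j=z_j^-=0$, so by $(H1)$ the vector $y$ is a positive multiple of the basis vector $e_j$. For $i\ne j$ we get $z_i^-=a_{ij}y_j>0$, and hence $x_i\ge-y_i=0$. Again $x\ge0$, a contradiction.

If \eqref{P} failed, with the minimum attained at $j$, then $x-\eps e_j$ would violate $(H2')$ for small $\eps$. $\Box$

\medskip

The next lemma will compare the bubbles at two blowup points.

\begin{lem}\label{match}
Assume $(H2')$. Let $W,\bar W$ be fronts with scalar speeds $c,\bar c$ and masses $\sigma,\bar\sigma$. For $t,\bar t>0$ put $y=t(A\sigma-c\one)$ and $\bar y=\bar t(A\bar\sigma-\bar c\one)$. Suppose that $y_i\ge\bar y_i$ when $\sigma_i>0$, and $\bar y_i\ge y_i$ when $\bar\sigma_i>0$. Then $t\sigma=\bar t\bar\sigma$.
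\end{lem}

\noindent{\bf Proof:} Let $x=t\sigma-\bar t\bar\sigma$. Then $(Ax)_i\ge tc-\bar t\bar c$ where $x_i>0$, and $(Ax)_i\le tc-\bar t\bar c$ where $x_i<0$. By $(H2')$, either $x\ge0$ or $x\le0$.

Let $\xi_i=\max(y_i,\bar y_i)$. Direct differentiation shows that
$$t\big(\sigma-W(-ts)\big)\qquad\text{and}\qquad\bar t\big(\bar\sigma-\bar W(-\bar ts)\big)$$
are both fronts with speed $\xi$. Their masses $t\sigma$ and $\bar t\bar\sigma$ are ordered, so they agree by Lemma \ref{slide}. $\Box$

\begin{rem}\label{quad}\rm
Let $A$ be symmetric and satisfy $(H2')$. In \eqref{Lam} take $F(0)=\sigma>0$, multiply the $i$th expression by $F_i'$, sum and integrate. This gives $\sigma^TA\sigma\le\Lambda(\sigma)|\sigma|$, and the same computation gives equality for the mass of a front. If $\Lambda(\sigma)=4$, take $\sigma_J$ from Lemma \ref{exist}. By \eqref{rates} and \eqref{P} we have $A\sigma_J\ge2\cdot\one$, so $\sigma^TA\sigma\ge4|\sigma|$. Thus $\Lambda(\sigma)=\sigma^TA\sigma/|\sigma|$.

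Now let $A$ have zero diagonal, with no symmetry. Multiply the $i$th and $j$th equations of \eqref{ode} by $a_{ji}$ and $a_{ij}$, add and integrate. With Lemma \ref{exist} this shows that $\{\Lambda=4\}$ meets the $(i,j)$ coordinate plane in a branch of the hyperbola
$$a_{ij}a_{ji}\sigma_i\sigma_j=2(a_{ji}\sigma_i+a_{ij}\sigma_j).$$
So if a nonzero polynomial of degree at most two vanishes on $\{\Lambda=4\}$, its linear part $\sum d_i\sigma_i$ is nonzero and satisfies $d_ia_{ij}=d_ja_{ji}$. Then $A$ is symmetrizable.
\end{rem}

\section{Asymptotic behavior around a blowup point}

Let $A^k\to A$, all satisfying $(H1)$. Let $\gamma>-1$ and $\mu=1+\gamma$. On the unit disk $B_1$ we consider densities
\begin{equation}\label{local}
f_i^k=\lambda_i^ke^{\phi_i^k+V_i^k},\qquad V_i^k(x)=2\gamma\log|x|+\frac1{2\pi}\int_{B_1}\log\frac1{|x-y|}\,(A^kf^k)_i(y)\,dy .
\end{equation}
Here $\lambda_i^k\ge0$, $\|\phi_i^k\|_{C^1}\le C$, $\int_{B_1}|f^k|\le C$, and each $|x|^{-2\gamma}f_i^k$ is continuous. We assume that $f^k$ is uniformly bounded away from the origin, and that the local mass
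$$\sigma=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}f^k$$
exists and is nonzero. We write $m=A\sigma$ and pass to subsequences freely.

We use the estimate of Brezis and Merle \cite{BM} in the following form. Let $B=B(x,r)\subset B_1$, with $r\le|x|/2$ if $\gamma\ne0$. There is $\eps_0>0$ such that $\int_B(A^kf^k)_i\le\eps_0$ implies
\begin{equation}\label{L2}
\|f_i^k\|_{L^2(B(x,3r/4))}\le Cr^{-1}\int_Bf_i^k .
\end{equation}
If the smallness holds for all $i$, then
\begin{equation}\label{Linf}
\sup_{B(x,r/2)}f_i^k\le Cr^{-2}\int_Bf_i^k .
\end{equation}
Indeed, on $B(x,3r/4)$ the function $\phi_i^k+V_i^k$ differs by a function of bounded oscillation from the nonnegative potential $\frac1{2\pi}\int_B\log\frac{2r}{|\cdot-y|}(A^kf^k)_i\,dy$. Jensen's inequality gives \eqref{L2}. Then \eqref{L2} bounds these potentials on $B(x,r/2)$, which gives \eqref{Linf}.

\subsection{Regular points and negative sources}
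The first lemma concerns the possible limits of rescalings of $f^k$.

\begin{lem}\label{planes}
Let $Z\subset\R^2$ be finite and let $m_{iz}>0$ for $i\in I$, $z\in Z$. Let $g_i=\lambda_ie^{V_i}$, $\lambda_i\ge0$, be integrable, locally bounded off $Z$, and $o(|x|^{-2})$ at infinity. Suppose that
\begin{equation}\label{limit}
\nabla V_i(x)=-\int\frac{x-y}{|x-y|^2}\,d\nu_i(y),\qquad\nu_i=\frac{(Ag)_i}{2\pi}\,dy+\sum_{z\in Z}m_{iz}\delta_z .
\end{equation}
If $Z\ne\emptyset$ and $H$ is an open half-plane disjoint from $Z$, then the reflection of $\nu_i$ in $\partial H$ dominates $\nu_i$ on $H$. If $Z$ has at most one point, the $V_i$ are radial about a common center, which is the point of $Z$ if there is one.
\end{lem}

\noindent{\bf Proof:} The averages of $V_i$ over large circles $|x|=r$ are at least $-\nu_i(\R^2)\log r-C$. So integrability forces $\nu_i(\R^2)>2$ when $\lambda_i>0$. Since $x\cdot\nabla V_i\to-\nu_i(\R^2)$ at infinity, we get $g=O(|x|^{-2-\delta})$ for some $\delta>0$.

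After a rotation, consider $H_\tau=\{x_1>\tau\}$ for $\tau>\tau_Z=\max_Zx_1$, where $\tau_Z=-\infty$ if $Z=\emptyset$. A superscript $\tau$ denotes reflection in $\partial H_\tau$. For $x\in H_\tau$,
\begin{equation}\label{refl}
w_i(x):=V_i(x^\tau)-V_i(x)=\int_{H_\tau}K(x,y)\,d(\nu_i^\tau-\nu_i)(y),\qquad K(x,y)=\log\frac{|x^\tau-y|}{|x-y|}.
\end{equation}
We have $0<K\le2(x_1-\tau)/|x-y|$ and $g_j-g_j^\tau\le g_j\min(1,w_j^-)$. Hence $D=\max_i\sup_{H_\tau}w_i^-/(x_1-\tau)$ is finite, and
$$D\le CD\,\sup_x\int_{E_\tau}\frac{(y_1-\tau)|g(y)|}{|x-y|}\,dy,\qquad E_\tau=\{y\in H_\tau:\min_iw_i(y)<0\}.$$
Away from $Z$, the function $(1+|y|)|g|$ lies in $L^p$ for all $p$ near $2$. By H\"older's inequality the supremum is therefore small for large $\tau$. It is also small for $\tau$ near any position $\tau_0>\tau_Z$ at which all $w_i>0$, because then $1_{E_\tau}\to0$ almost everywhere as $\tau\to\tau_0$. In both cases $D=0$, that is, $w\ge0$.

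Suppose $w\ge0$ at some position. Then $\nu_i^\tau\ge\nu_i$ on $H_\tau$, so each $w_i$ is positive or identically zero. If $Z\ne\emptyset$, the reflected atoms make all $w_i$ positive. If $Z=\emptyset$ and $w\not\equiv0$, then $g_j^\tau\not\equiv g_j$ for some $j$. Hence $w_j>0$, and by $(H1)$ all $w_i>0$.

Thus, if $Z\ne\emptyset$, the plane moves all the way to $\tau_Z$. This proves the first assertion. If $Z$ is one point, opposite half-planes give radial symmetry. If $Z=\emptyset$ and $g\not\equiv0$, then in every direction the plane stops at a line of symmetry, with $V_i$ strictly monotone on each side. All these lines pass through the maximum point of $V_1$. $\Box$

\medskip

Now assume $\gamma\le0$. Let $x_k=0$ if $\gamma<0$. If $\gamma=0$, let $x_k\to0$ be a maximum point of $\max_if_i^k$. Put
$$W_i^k(s)=\frac1{2\pi}\int_{B(x_k,e^s)}f_i^k=\lambda_i^k\int_{-\infty}^se^{v_i^k},$$
where $e^{v_i^k(s)-2s}$ is the average of $e^{\phi_i^k+V_i^k}$ over $\partial B(x_k,e^s)$.

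\begin{lem}\label{almost}
If $\gamma\le0$, then
\begin{equation}\label{aode}
(v_i^k)'=2\mu-(AW^k)_i+e_i^k,\qquad\lim_{s_0\to-\infty}\ \limsup_{k\to\infty}\ \sup_{s\le s_0}|e^k(s)|=0 .
\end{equation}
\end{lem}

\noindent{\bf Proof:} \emph{Step one: rescaling.} Take any $r_k\to0$ and set $g^k(x)=r_k^2f^k(x_k+r_kx)$. We keep the notation $V_i^k,\phi_i^k$ for the rescaled functions, so that now $|\nabla\phi_i^k|\le Cr_k$.

Let $Z$ consist of the atoms of the vague limit of $g^k$, together with the origin if $\gamma<0$. By \eqref{Linf}, $Z$ is finite and $g^k$ is locally bounded off $Z$. There $V_i^k$ converges in $C^1_{loc}$, after subtraction of constants, and the limit satisfies \eqref{limit}. The decay $g=o(|x|^{-2})$ also follows from \eqref{Linf}.

All $m_{iz}$ are positive. At a source, $m_{iz}\ge-2\gamma$. At any other point, $m_{iz}=0$ would imply by $(H1)$ that only the $i$th component has an atom at $z$, and \eqref{L2} excludes this. Finally, the choice of $x_k$ ensures that $0\in Z$ whenever $Z\ne\emptyset$.

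\emph{Step two: $Z\subset\{0\}$.} Otherwise take $z\in Z$ of largest modulus and rotate so that $z=(\tau_0,0)$ with $\tau_0>0$. Let $Q$ be a closed square centered at $z$ with sides parallel to the axes, so small that its double contains no other point of $Z$. By Lemma \ref{planes}, \eqref{refl} and the atom at the origin, there is $c>0$ with
$$V_i(x^\tau)-V_i(x)\ge4c(x_1-\tau)\qquad\text{for }x\in Q\cap H_\tau,\ \tau\ge\tau_0 .$$
We claim that for some small $\eta>0$ and all large $k$,
$$V_i^k(x^\tau)-V_i^k(x)\ge2c(x_1-\tau)\qquad\text{for }x\in\partial Q\cap H_\tau,\ \tau\ge\tau_0-\eta .$$
Where $x^\tau$ stays away from $z$, this follows from $C^1$ convergence and compactness. Where $x^\tau$ is close to $z$, the left side is large, because $V_i^k$ is superharmonic and $V_i\to+\infty$ at $z$. This proves the claim.

Fix a large $k$ and let $w_i=V_i^k(x^\tau)-V_i^k(x)-c(x_1-\tau)$. Since $|\nabla\phi^k_j|\le c/2$, we have $g_j^k(x^\tau)\ge g_j^k(x)e^{w_j(x)}$. Thus
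$$-\Delta w_i\ge\sum_ja^k_{ij}g_j^k\,(e^{w_j}-1)\quad\text{in }Q\cap H_\tau ,$$
and $w_i$ is nonnegative and not identically zero on the boundary.

We now move the plane as in \cite{BN}. The right side is at least $-C_k\sum_jw_j^-$. By the maximum principle for domains of small measure, $w\ge0$ as soon as $\{\min_iw_i<0\}$ has small measure. If $w\ge0$, then each $w_i$ is superharmonic and hence positive in the interior. Starting from the right edge of $Q$, we conclude that $w\ge0$ for all $\tau\ge\tau_0-\eta$.

So $g^k$ is nonincreasing in $x_1$ on $Q\cap\{x_1\ge\tau_0-\eta\}$. It is uniformly bounded on the left edge of this rectangle, and therefore near $z$. This contradicts $z\in Z$.

\emph{Step three.} By Lemma \ref{planes} the limit is radial about the origin. When $Z=\emptyset$ and $g\not\equiv0$, the center is the origin because $\max_ig_i$ is largest there. Hence on the unit circle
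$$x\cdot\nabla(\phi_i^k+V_i^k)=-\nu_i(B_1)+o(1)=2\gamma-(AW^k(\log r_k))_i+o(1).$$
Now $(v_i^k)'(\log r_k)-2$ is a weighted average of the left side, so $e^k(\log r_k)\to0$. The subsequence and the radii $r_k\to0$ were arbitrary, and \eqref{aode} follows. $\Box$

\begin{prop}\label{quant}
If $\gamma\le0$, then $\Lambda(\sigma)=4\mu$. If moreover $A$ satisfies \eqref{P}, then $\sigma$ is the mass of a front with speed $2\mu$, all $m_i>2\mu$, and there are $t_k\to\infty$ such that
\begin{equation}\label{height}
-\log\lambda_i^k\ge(m_i-2\mu+o(1))\,t_k,\qquad\text{with equality if }\sigma_i>0 .
\end{equation}
\end{prop}

\noindent{\bf Proof:} Lemma \ref{subsuper}(a), \eqref{aode} and the continuity of $\Lambda$ give $\Lambda(\sigma)\le4\mu$.

Fix a small $\eps\in(0,|\sigma|)$ and define $t_k\to\infty$ by $|W^k(-t_k)|=\eps$. For $s\le-t_k$ we have $\mu\le(v_i^k)'\le3\mu$, and hence $\mu W_i^k\le(W_i^k)'\le3\mu W_i^k$. By \eqref{aode}, $W^k(\cdot-t_k)$ converges in $C^1_{loc}$ to a front $W$ with speed $2\mu$ and mass $\hat\sigma\le\sigma$. Therefore $\Lambda(\sigma)\ge\Lambda(\hat\sigma)=4\mu$.

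Assume \eqref{P}. With \eqref{rates} it gives $(A\hat\sigma)_i>2\mu$ for all $i$. So there are $\delta>0$ and $s_0$ such that $(v_i^k)'\le-\delta$ on $[R-t_k,s_0]$ when $R$ and then $k$ are large. The increase of $W^k_i$ on this interval is at most $W_i'(R)/\delta+o(1)$. Letting $R\to\infty$ we get $\sigma=\hat\sigma$.

For each fixed $s_0$ we have $v_i^k(s_0)=O(1)$. Integrating \eqref{aode} from $-t_k$ to $s_0$, with $s_0$ as negative as we please, gives
$$\log(W_i^k)'(-t_k)=\log\lambda_i^k+(m_i-2\mu+o(1))t_k .$$
The left side is bounded above, and it is bounded if $\sigma_i>0$. This is \eqref{height}. $\Box$

\subsection{Positive sources}
Here we reflect in circles. The proof also allows $\gamma$ to be replaced by a sequence $\gamma^k\to\gamma>0$.

\begin{prop}\label{positive}
If $\gamma>0$, then $\min_im_i\le4\mu\le\max_im_i$.
\end{prop}

\noindent{\bf Proof:} Write $x=e^{s+\sqrt{-1}\theta}$, $y=e^{s'+\sqrt{-1}\theta'}$ and $F_i=e^{2s}f_i^k$. Then
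$$\log\frac1{|x-y|}=-\frac{s+s'}2+\mathcal G(x,y),\qquad\mathcal G=-\tfrac12\log\big(2\cosh(s-s')-2\cos(\theta-\theta')\big).$$
Fix a small $\eps>0$. Choose $b<2\log\eps$ so that $|f^k|$ has integral at most $\eps$ over $\{b-1<s<b/2\}$ for large $k$. Choose $s_k\to-\infty$ so that its integral over $\{s<s_k\}$ equals $\eps$.

Let $a\le s_k+\log\eps$. On the cylinder $\mathcal C=\{a\le s\le b\}$ write
$$F_i=\lambda_i^ke^{Y_i},\qquad Y_i(x)=\psi_i(x)+\frac1{2\pi}\int_{\mathcal C}\mathcal G(x,y)(A^kF)_i(y)\,ds'd\theta' .$$
The mass outside $\mathcal C$ contributes at most $C\int_{B_1\setminus\mathcal C}\frac{|x|}{|x-y|}|f^k|\,dy$ to $|\partial_s\psi_i|$. This is $O(\eps)$ by \eqref{Linf}. Hence, for large $k$,
$$\partial_s\psi_i=2\mu-\tfrac12m_i+O(\eps)\quad\text{on }\mathcal C .$$

\emph{Case one: all $m_i<4\mu$.} Then $\partial_s\psi_i\ge\delta$ for some fixed $\delta\in(0,\mu)$. For $a<\tau\le(a+b)/2$ let $x^\tau$ be the reflection of $x$ in $\{s=\tau\}$. On $\{a\le s<\tau\}$, the function $w_i=Y_i(x^\tau)-Y_i(x)$ satisfies
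$$w_i\ge2\delta(\tau-s)+\frac1{2\pi}\sum_ja_{ij}^k\int_{a\le s'<\tau}\big(\mathcal G(x,y)-\mathcal G(x^\tau,y)\big)F_j\,(e^{w_j}-1)\,ds'd\theta' .$$
The kernel is nonnegative, with only a logarithmic singularity. Estimating $\sup w^-$ by this inequality, we see that $w\ge0$ whenever $\{\min_iw_i<0\}$ has small measure. In turn, $w\ge0$ implies $w_i\ge2\delta(\tau-s)$. By continuity in $\tau$ this holds up to $\tau=(a+b)/2$. Thus $\partial_sY_i\ge\delta$ for $a\le s\le(a+b)/2$.

Take $a=s_k+\log\eps$. For $s\le a$, \eqref{local} and \eqref{Linf} give $\partial_sF_i=(2\mu+O(\eps))F_i$. So $e^{-\delta s}F_i$ is nondecreasing for all $s\le(a+b)/2$. Consequently
$$\eps=\int_{s<s_k}|F|\le Ce^{-\delta((a+b)/2-s_k)}\to0,$$
a contradiction.

\emph{Case two: all $m_i>4\mu$.} Then $\partial_s\psi_i\le-\delta$. The same argument, started at the end $s=b$, shows that $F_i$ is nonincreasing in $s$ on $[(a+b)/2,b]$. Fix $k$ and let $a\to-\infty$. Since $F\to0$ as $s\to-\infty$, we get $F=0$, again a contradiction. $\Box$

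\section{Proofs of the a priori estimate and of the degree formulas}

\noindent{\bf Proof of Theorem \ref{entire}:} Let $U$ be a solution. Each $-\Delta U_i$ is nonnegative and integrable, and $e^{U_i}\in L^1$. The argument of \cite{BM,ChenLi}, applied to each component, shows that $U_i$ is bounded above and is a constant plus the logarithmic potential of $-\Delta U_i$. The proof of \eqref{Linf} then gives $e^{U_i}=o(|x|^{-2})$, and $U$ is radial by Lemma \ref{planes}. So solutions with center $0$ correspond to fronts with speed $2$ and mass $\sigma$, and dilations correspond to translations in $s$. Uniqueness follows from Lemma \ref{slide}.

If such a front exists, then $\Lambda(\sigma)=4$ by Lemma \ref{subsuper}. If also $\Lambda(\sigma_J)=4$ for some $J\subsetneq I$, Lemma \ref{exist} gives a front with mass at most $\sigma_J$, contrary to Lemma \ref{slide}. Conversely, under the stated conditions the set $J$ in Lemma \ref{exist} must be $I$. $\Box$

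\medskip

\noindent{\bf Proof of Theorem \ref{apriori}:} For use in homotopies we prove slightly more. Let $A^k\to A$ satisfy $(H1)$, let $\rho^k\to\rho$, and let the $\log h_i^{*}$ vary in a bounded subset of $C^1$. The positive strengths may also vary, with positive limits. In (ii) we allow, besides $(H2')$, a limit matrix with all entries equal. Such a matrix satisfies \eqref{P}, and its function $\Lambda$ is linear by \eqref{minmax}.

Suppose that the solutions $u^k$ are unbounded. Put
$$\lambda_i^k=\rho_i^k\Big/\int_Mh_ie^{u_i^k},\qquad f_i^k=\lambda_i^kh_ie^{u_i^k}.$$
Then $u^k=\int_MG(\cdot,y)A^kf^k(y)\,dV_g\ge-C$, so $\lambda^k$ is bounded. By \cite{BM}, $e^{u_i^k}$ is bounded in a large $L^p$ near any point where little mass accumulates. Hence there is a nonempty finite set $S$ such that $u^k$ is locally bounded off $S$ and
$$f^k\rightharpoonup f+2\pi\sum_{q\in S}\sigma^q\delta_q,\qquad\sigma^q\ne0,\quad f\in L^1 .$$
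Here $f_i=0$ if $\lambda_i^k\to0$. In isothermal coordinates around each $q\in S$ we are in the situation \eqref{local}, with the same $\lambda_i^k$ for all $q$. Let $m^q=A\sigma^q$. Let $\mu_q=1+\gamma_l$ if $q=p_l$, and $\mu_q=1$ if $q$ is not a source.

Under (i), Proposition \ref{quant} gives $\Lambda(\rho)\ge2\pi\Lambda(\sigma^q)=8\pi\mu_q\ge8\pi n_1$, a contradiction. Now assume (ii).

\medskip

\emph{Case one: $(S1)$ holds.} Since $2\pi m^q\le A\rho$, Proposition \ref{positive} shows that $S$ contains no positive source. By \eqref{height}, $\lambda^k\to0$, so $\rho=2\pi\sum_q\sigma^q$.

For $p,q\in S$, \eqref{height} also gives
$$(m_i^p-2\mu_p+o(1))\,t_k^p\ge(m_i^q-2\mu_q+o(1))\,t_k^q\qquad\text{if }\sigma_i^p>0 ,$$
and the same with $p,q$ exchanged. So $t_k^p/t_k^q$ has a finite positive limit along a subsequence. Under $(H2')$, Lemma \ref{match} shows that $\sigma^p$ and $\sigma^q$ are proportional. By homogeneity, or by linearity if the entries of $A$ are equal,
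$$\Lambda(\rho)=2\pi\sum_q\Lambda(\sigma^q)=8\pi\sum_q\mu_q\in\Sigma,$$
a contradiction.

\medskip

\emph{Case two: $(S2)$ holds.} Let $\lambda_*^k=\max_j\lambda_j^k$, and let $I_0$ be the set of $j$ for which $\lambda_j^k/\lambda_*^k$ has a positive limit. We claim that
\begin{equation}\label{least}
m_{i_0}^q\le m_i^q\qquad\text{for all }i_0\in I_0,\ i\in I,\ q\in S .
\end{equation}

Fix $i$ and $\eps\in(0,1)$. For each nonempty $J\subset I$, \eqref{P} and the minimax theorem give a probability vector $\theta^J$ on $J$ with $\sum_j\theta_j^Ja_{jl}\le a_{il}$ for all $l\in J$. Allowing an error $\eps$ in these inequalities, we may assume that $\theta_j^J\ge\eta>0$ on $J$, and that they hold for $A^k$ with $k$ large.

Let $U_j=\log\lambda_j^k+u_j^k$, omitting indices with $\lambda_j^k=0$, and let $U_*=\max_jU_j$. Define
$$\Phi=\max_J\big(\theta^J\cdot U+c_{|J|}\big),\qquad c_1=0,\quad c_{r+1}=c_r+c_r/\eta+\log(1/\eps)+1 .$$
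Then $U_*\le\Phi\le U_*+c_n$. Consider a point where a set $J$ with $r$ elements attains the maximum. There $U_j\ge U_*-c_r/\eta$ for $j\in J$. If some $l\notin J$ had $U_l\ge U_*+\log\eps$, then $J\cup\{l\}$ would give a larger value. Since the ratios $h_l/h_j$ are bounded, it follows that $f_l^k\le C\eps|f^k|$ at this point for all $l\notin J$. So at this point
$$\Delta_g(\theta^J\cdot U-u_i^k)\ge\sum_l\Big(a_{il}^k-\sum_j\theta_j^Ja_{jl}^k\Big)f_l^k-C\ge-C\eps|f^k|-C,$$
with $C$ independent of $\eps$.

By Kato's inequality, $\Delta_g(\Phi-u_i^k)\ge-C\eps|f^k|-C$ in distributions. The mean of $\Phi-u_i^k$ is at most $\log\lambda_*^k+C_\eps$, because $u^k$ is bounded in $L^1$. Also $\Phi\ge\log\lambda_*^k+u_{i_0}^k-C$. Choosing $C_0$ with $G+C_0\ge0$, we get from the Green representation
$$u_{i_0}^k-u_i^k\le C\eps\int_M(G(\cdot,y)+C_0)|f^k(y)|\,dV_g+C_\eps .$$
Let $k\to\infty$, average over circles of radius $r$ about $q$, divide by $\log(1/r)$ and let $r\to0$. The result is $m_{i_0}^q-m_i^q\le C\eps$, which proves \eqref{least}.

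The vector $\int_Mf$ is supported in $I_0$. By \eqref{P} we can choose $i_0\in I_0$ at which $A\int_Mf$ has its least entry. Since $A\rho=A\int_Mf+2\pi\sum_qm^q$, \eqref{least} yields
\begin{equation}\label{osc}
(A\rho)_{i_0}=m_*,\qquad2\pi\sum_q\big(\max_im_i^q-m_{i_0}^q\big)\le\omega .
\end{equation}
Propositions \ref{quant} and \ref{positive}, with \eqref{minmax}, give $m_{i_0}^q\le4\mu_q\le\max_im_i^q$ for every $q\in S$.

Moreover $m_{i_0}^q>2\mu_q$. For $\mu_q\le1$ this is part of Proposition \ref{quant}. For $\mu_q>1$ it follows from $m_{i_0}^q\ge4\mu_q-\omega/2\pi\ge4\mu_q-2$. The limit of $h_{i_0}e^{u_{i_0}^k}$ is therefore not integrable near $q$, and $\lambda_{i_0}^k\to0$ by Fatou's lemma. As $i_0\in I_0$, we get $f=0$. Now \eqref{osc} gives $m_*\le8\pi\sum_q\mu_q\le m_*+\omega$, contrary to $(S2)$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{degree}:} We use the theorem of Chen and Lin \cite{CL1,CL2}. It states that for \eqref{sys0} with $n=1$, $a_{11}=1$, all $\gamma_l>-1$ and parameter in $(8\pi n_r,8\pi n_{r+1})$, the degree is $b_0+\dots+b_r$. The same holds for \eqref{dir}, with $\chi(\Omega)$ in \eqref{gen}.

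If (i) holds, or if $\Lambda(\rho)=0$, the hypotheses persist along the segment from $\rho$ to $0$, and $d_\rho=1$. Otherwise set
$$A_\tau=(1-\tau)A+\tau\beta\,\one\one^T,\qquad0\le\tau\le1,\quad\beta>0 .$$
These matrices satisfy $(H1)$, and they satisfy $(H2')$ for $\tau<1$. So the estimate just proved applies to all of them.

\emph{Case one: $(S1)$ holds.} Take $\beta=1$ and $\rho_\tau=\rho\,\Lambda_A(\rho)/\Lambda_{A_\tau}(\rho)$. Then $\Lambda_{A_\tau}(\rho_\tau)$ is constant. First increase the positive strengths, if there are any, until $(S1)$ holds for all the pairs $(A_\tau,\rho_\tau)$. By $(S1)$ and \eqref{minmax}, this changes neither $\Sigma\cap[0,\Lambda(\rho)]$ nor the corresponding terms of \eqref{gen}. By the a priori estimate it does not change the degree. Then deform along $(A_\tau,\rho_\tau)$.

\emph{Case two: $(S2)$ holds.} By $(H1)$, $m_*=0$ would force $\rho$ to be a multiple of some $e_i$ with $a_{ii}=0$, and then $\Lambda(\rho)=0$. So we can take $\beta=m_*/|\rho|$ and keep $\rho$ fixed. Along the deformation $m_*$ is constant and $\omega$ does not increase. By \eqref{minmax}, $\Lambda_{A_\tau}(\rho)$ stays in $[m_*,m_*+\omega]$, and the a priori estimate holds throughout.

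In both cases we arrive at the matrix $\beta\one\one^T$ and a parameter $\rho'$ with $\beta|\rho'|\in(8\pi n_r,8\pi n_{r+1})$. Deform the $h_i^*$ to a common function. The map $T_{\rho'}$ takes its values in the subspace $\{u_1=\dots=u_n\}$, and on this subspace it is the scalar map with parameter $\beta|\rho'|$. The reduction property of the degree and the Chen--Lin formula complete the proof. $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor}:} In (a) the degree is $\binom{r-\chi(M)}{r}>0$. In (b), $\Sigma$ consists of the positive multiples of $8\pi$, and $(S2)$ holds with $\omega=0$. As observed in \cite{GZ}, the series \eqref{gen} is then $\prod_l(1+x+\dots+x^{\gamma_l})$, a palindromic polynomial of odd degree. The degree $d_\rho$ is the sum of the first half of its coefficients. Adding constants to a solution of \eqref{sys0} solves the stated system. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{domain}:} The only new point is to exclude blowup near $\partial\Omega$. We use the standard argument of \cite{FLN}, which is applied to Liouville systems in \cite{LZ2} and needs only $a_{ij}\ge0$.

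Invert in a small exterior circle tangent to $\partial\Omega$, taking its center as the origin. Near the point of tangency the image domain is strictly convex. The Jacobian, a multiple of $|y|^{-4}$, makes all the new weights decrease in a cone of outward directions. By moving planes for cooperative systems \cite{Troy}, each $u_i^k$ is nondecreasing along a fixed cone of inward directions. Since $u^k$ is nonnegative and bounded in $L^1$, it is bounded near $\partial\Omega$.

The two preceding proofs now apply. In the proof of \eqref{least}, the boundary values of $\Phi-u_i^k$ take the place of its mean. On a disk with constant weights all solutions are radial \cite{Troy}, so the last assertion follows from Lemma \ref{exist}. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{counter}:} Consider the four open segments
\begin{align*}
L_j&=\{xe_j+ye_{j+1}:\ x,y>0,\ x+y=2/3\},\qquad j=1,2,3,\\
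L_4&=\{(x,y,0,x/2+y):\ 0<2y<x,\ 8x+10y=4\}.
\end{align*}
For $\sigma$ on any of them, $m=A\sigma$ satisfies $m_i=4$ if $\sigma_i>0$, and $2<m_i<4$ if $\sigma_i=0$. The directions of $L_1,L_2,L_3$ span the hyperplane $\one^\perp$. The direction $(10,-8,0,-3)$ of $L_4$ lies outside it. So $\mathcal U=2\pi(L_1+L_2+L_3+L_4)$ is open.

Fix $\sigma$ on one of the segments. Then $U_i^{2\sigma}=-\frac{m_i}2\log(1+|x|^2)$, and $W^{2\sigma}$ has mass $\sigma$. For large $R$ let $b_i=2\sigma_i$ if $\sigma_i>0$, and $b_i=R^{m_i-4}$ otherwise.

Since all $m_i>2$, we have $e^{2s+U_i^{b'}(e^s)}\le Ce^{-\delta|s|}$ for some $\delta>0$, uniformly for $b'\ge0$ near $2\sigma$. Apply Gronwall's inequality to $\partial_sU=-AW$, $W_i'=b_ie^{2s+U_i}$. It gives
$$\sup_s|W^b-W^{2\sigma}|\le C|b-2\sigma|,$$
and the right side decays like a power of $R$. Hence $U_i^b(x)=-m_i\log|x|+O(1)$ for $1\le|x|\le R$. The densities $f_i(x)=R^2b_ie^{U_i^b(Rx)}$ on $B_1$ therefore satisfy
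$$-\Delta\log f_i=(Af)_i,\qquad f_i\rightharpoonup2\pi\sigma_i\delta_0,\qquad\log f_i=-2\log R+O(1)\ \text{ on }B_1\setminus B_{1/4}.$$
By the equation, the last estimate holds with all derivatives.

Let $\rho=2\pi\sum_j\sigma^j$ with $\sigma^j\in L_j$, and choose four disjoint conformal disks in $M$. Define positive densities $f_i^R$ on $M$ as follows. On the inner half of the $j$th disk, $f_i^R\,dV_g=f_i\,dx$, where $f_i$ is built from $\sigma^j$. Outside the disks, $f_i^R=R^{-2}$. In between, interpolate the logarithms with a fixed cutoff. Put
$$\rho_i^R=\int_Mf_i^R,\qquad u^R=\int_MG(\cdot,y)Af^R(y)\,dV_g,\qquad h_i^R=R^2f_i^Re^{-u_i^R}.$$
Then \eqref{sys} holds exactly, $\rho^R\to\rho$, and $u^R$ is unbounded.

Away from the four centers, $\log h_i^R$ is bounded with all its derivatives. Near the centers, $\Delta_g\log h_i^R$ is a fixed smooth function plus a bounded constant. So $\log h_i^R$ is bounded in $C^\infty(M)$, and it converges along a sequence $R\to\infty$. $\Box$

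\end{document}
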